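# Fully spin-polarized Josephson plasma oscillations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin-dependent potentials across a Josephson junction of Fermi superfluids have been predicted to make the plasma oscillation amplitudes of the two spins differ by about 2%. We solve the linearized, self-consistent BCS dynamics of the same junction for weak tunnelling Ω and show that the oscillation can be completely polarized: one spin oscillates and the other has exactly zero amplitude. This happens when the spin-dependent potential lies below the pair-breaking threshold by an amount of order $\Omega^{4/5}$. We derive a scaling law for the frequency and the amplitudes in this window, with an error estimate. It holds at any interaction strength with positive chemical potentials and, for collisionless dynamics, at any temperature below the transition. Spin-independent tunnelling suffices if the reservoirs have different densities. Away from the threshold we find that the asymmetry vanishes as $\Omega^2$, which corrects the earlier prediction.

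## I. INTRODUCTION

Two weakly coupled superfluids exchange particles coherently, and the small oscillations of their number difference form the Josephson plasma mode. This mode is a close relative of Leggett's mode in two-band superconductors [1], and it has been observed in ultracold Fermi gases [2]. Since the current is carried by singlet pairs, both spin components normally move together.

Paraoanu, Rodriguez and Törmä [3] found that a spin-dependent potential difference $\delta_\sigma$ gives the two spins different alternating-current (ac) Josephson amplitudes. Heikkinen *et al.* [4] traced this to interference in virtual broken-pair states. Large ac asymmetries were later seen in simulations of a one-dimensional superlattice [5]. That work also connected the effect to the critical-current enhancement by antiparallel exchange fields [6]. In the ac effect the phase runs at an externally imposed rate.

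The plasma mode was considered by Kreula, Valtolina and Törmä [7]. They inserted the ac critical currents $I^C_\sigma$ into linearized Josephson equations and obtained the amplitude ratio

$$
\frac{A^\uparrow_p}{A^\downarrow_p}=\frac{I^C_\uparrow(-\tilde\delta_\downarrow)}{I^C_\downarrow(-\tilde\delta_\uparrow)},\qquad \tilde\delta_\sigma=\mu_L-\mu_R-\delta_\sigma. \tag{1}
$$

From it they estimated an asymmetry of about 2%, independent of the tunnelling strength. They also noted that the asymmetry grows as the Riedel peak [8] at the pair-breaking threshold is approached. To our knowledge, this remains the best result for the plasma mode.

Here we show that the same Hamiltonian has a plasma mode in which only one spin oscillates, however weak the tunnelling. The *difference* of the two potentials can be brought close to the threshold without making the phase run. The junction then holds a large cloud of virtual broken pairs, each with its ↑ quasiparticle on one side and its ↓ quasiparticle on the other. This cloud carries spin, follows the phase with a delay, and lowers the superfluid gaps. Near the threshold all three effects enter at leading order.

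Several ingredients are known from other settings. Retarded pair tunnelling goes back to Werthamer [9], and virtual quasiparticles are known to add to the capacitance of a junction [10]. The amplitude (Higgs) mode can couple to spin in magnetic superconductors [11–13], and it can hybridize with a circuit resonance [14]. Recent work also treats the relative-phase mode of bilayers [15] and junctions of unequal Fermi superfluids [16]. Our new results are the scaling law at the threshold, the complete polarization that follows from it, and the correction to Eq. (1).

Section II defines the model. Section III contains the results, and Sec. IV discusses their scope. The response functions and error estimates are derived in the Appendix.

## II. SETUP

We use the Hamiltonian of Ref. [7], with ħ and the volume set to one:

$$
\hat H=\hat H_L+\hat H_R-\sum_\sigma\delta_\sigma\,\Delta\hat N_\sigma+\sum_{\mathbf k\sigma}\Omega_\sigma\big(\hat c^\dagger_{\mathbf k\sigma L}\hat c_{\mathbf k\sigma R}+{\rm H.c.}\big). \tag{2}
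$$

Each $\hat H_j$ describes a uniform three-dimensional Fermi gas with dispersion $\varepsilon_k=k^2/2m$ and contact interaction $g=4\pi a_s/m$. The number differences are $\Delta\hat N_\sigma=(\hat N_{\sigma L}-\hat N_{\sigma R})/2$, and $A_p^\sigma$ is the signed amplitude of $\langle\Delta\hat N_\sigma\rangle$ in the plasma mode.

We write

$$\delta_{\uparrow,\downarrow}=V\pm h,\qquad h\ge0 .$$

In a stationary state the local chemical potentials are $\mu_{L,R}=\mu\pm V/2$, so the reservoirs are identical when $V=0$. Weak tunnelling means $\Omega=\Omega_\uparrow+\Omega_\downarrow\to0$ at a fixed ratio $\Omega_\downarrow/\Omega_\uparrow>0$.

We use time-dependent Bardeen–Cooper–Schrieffer (BCS) theory [17] with pairing fields $\Delta_je^{i\theta_j}$ that are uniform in each reservoir. A gauge transformation removes their phases. It shifts $\mu_j$ by $\delta\mu_j=-\dot\theta_j/2$ and attaches the phase $\phi=(\theta_R-\theta_L)/2$ to the tunnelling, so that

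$$\dot\phi=\delta\mu_L-\delta\mu_R. \tag{3}$$

Let $\rho_{x,y,z}$ be Pauli matrices acting on $(\hat c_{\mathbf k\uparrow},\hat c^\dagger_{-\mathbf k\downarrow})$. Define

$$X_j=|j\rangle\langle j|\rho_x,\qquad Z_j=|j\rangle\langle j|\rho_z,\qquad S=\tfrac12\big(|L\rangle\langle L|-|R\rangle\langle R|\big).$$

The $4\times4$ density matrix obeys $i\dot\Gamma_k=[H_k,\Gamma_k]$, where $\xi_j=\varepsilon_k-\mu_j$ and

$$
H_k=\sum_j(\xi_jZ_j+\Delta_jX_j)-hS+W(\phi), \tag{4}
$$

$$
W(\phi)=|L\rangle\langle R|\Big(\Omega_\uparrow e^{i\phi}\,\frac{1+\rho_z}{2}-\Omega_\downarrow e^{-i\phi}\,\frac{1-\rho_z}{2}\Big)+{\rm H.c.}
$$

We write $\langle B\rangle=\sum_{\mathbf k}{\rm Tr}\,B\Gamma_k$. Then $\langle S\rangle=\Delta N_\uparrow-\Delta N_\downarrow$, and $\langle Z_j\rangle$ is the particle number $N_j$ up to a constant. The self-consistency conditions are

$$
\sum_{\mathbf k}\Big({\rm Tr}\,X_j\Gamma_k+\frac{\Delta_j}{\varepsilon_k}\Big)=\frac{2\Delta_j}{g},
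\qquad
\dot N_L=-\dot N_R=-\langle W'(\phi)\rangle. \tag{5}
$$

The first is the real part of the gap equation. The second is equivalent to its imaginary part, because the equation of motion gives $\dot N_j=2\Delta_j\big\langle|j\rangle\langle j|\rho_y\big\rangle\mp\langle W'\rangle$ for $j=L,R$.

The stationary states we consider have $\phi=0$, with $\Gamma_k$ diagonal in the eigenbasis of $H_k$. Their level occupations and total particle number are those of the uncoupled, spin-balanced reservoirs at a temperature $T$ for which $\Delta_L,\Delta_R>0$.

## III. RESULTS

Without tunnelling, $H_k$ has eigenstates $|L\pm\rangle$ and $|R\pm\rangle$ with energies $\pm E_L-h/2$ and $\pm E_R+h/2$, where $E_j=(\xi_j^2+\Delta_j^2)^{1/2}$. The transition $|R-\rangle\to|L+\rangle$ creates a broken pair across the junction at the cost

$$
e_k=E_L+E_R-h\ \ge\ E_g-h,\qquad E_g=\sqrt{(\Delta_L+\Delta_R)^2+V^2}. \tag{6}
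$$

The Riedel peak lies at $h=E_g$.

### A. Plasma oscillations away from the threshold

We first note an exact selection rule. Suppose that $V=0$ and $\Omega_\uparrow=\Omega_\downarrow$. Then Eq. (2) is invariant under the simultaneous exchange $L\leftrightarrow R$, $\uparrow\leftrightarrow\downarrow$. This operation preserves $\Delta\hat N_\uparrow-\Delta\hat N_\downarrow$ and reverses a spin-independent tilt $\delta V(t)$. For an initial state with the same symmetry, the spin imbalance is therefore an even functional of the tilt and has no linear response. Hence $A_p^\uparrow=A_p^\downarrow$ for every $h$, interaction, tunnelling strength and temperature, without any mean-field approximation.

Breaking this symmetry has little effect at a fixed distance from the threshold. Let $h<E_g$ be fixed, and let $T=0$ or $V=0$. We show in Appendix 3 that any mode whose frequency vanishes with Ω satisfies

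$$A_p^\uparrow/A_p^\downarrow=1+O(\Omega^2). \tag{7}$$

The Ω-independent asymmetry of Ref. [7] arises from evaluating Eq. (1) at a nonzero Josephson frequency $\tilde\delta_\uparrow+\tilde\delta_\downarrow$. In a plasma oscillation the phase is bounded, so the linearization must be made about $\tilde\delta_\uparrow+\tilde\delta_\downarrow=0$. The critical current is an even function [4], and Eq. (1) then also gives unity.

### B. Junction response near the threshold

A weak junction can thus be strongly asymmetric only if the detuning $\zeta=E_g-h$ is small. Here $\zeta$ is defined with the self-consistent gaps, and $E_g^0$ denotes the threshold of the uncoupled reservoirs.

From now on $\mu_L,\mu_R>0$, which covers the BCS side of the crossover and unitarity. The function $e_k$ is strictly convex in $\varepsilon_k$. Its minimum lies at

$$\varepsilon_*=\frac{\mu_L\Delta_R+\mu_R\Delta_L}{\Delta_L+\Delta_R}>0 .$$

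At this energy,

$$
\frac{\xi_L}{E_L}=-\frac{\xi_R}{E_R}=c\equiv-\frac{V}{E_g},\qquad
\frac{\Delta_j}{E_j}=s\equiv\frac{\Delta_L+\Delta_R}{E_g}. \tag{8}
$$

Nearby, $e_k\simeq\zeta+(\varepsilon_k-\varepsilon_*)^2/\varepsilon_0$, with $\varepsilon_0=2\Delta_L\Delta_R/[s^3(\Delta_L+\Delta_R)]$.

The same broken pair is reached by an ↑ atom tunnelling to the left or by a ↓ atom tunnelling to the right. At $\varepsilon_*$ the matrix element is

$$
\langle L+|W(\phi)|R-\rangle=G_\uparrow e^{i\phi}+G_\downarrow e^{-i\phi},\qquad G_{\uparrow,\downarrow}=\tfrac12\Omega_{\uparrow,\downarrow}(1\pm c). \tag{9}
$$

We set $G=G_\uparrow+G_\downarrow$ and $p=(G_\uparrow-G_\downarrow)/G$, so that $|p|<1$.

The bulk of each reservoir enters through

$$
\alpha_j=\sum_{\mathbf k}\frac{t_j\Delta_j^2}{E_j^3},\qquad
\beta_j=\sum_{\mathbf k}\frac{t_j\Delta_j\xi_j}{E_j^3},\qquad
(\mu_j',\Delta_j')=\frac{(\alpha_j,\beta_j)}{\alpha_j^2+\beta_j^2}, \tag{10}
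$$

where $t_j=\tanh(E_j/2k_BT)$ is fixed at its uncoupled value. The quantities $\mu_j'$ and $\Delta_j'$ are the derivatives of $\mu_j$ and $\Delta_j$ with respect to $N_j$ at fixed occupations. We need the combinations

$$
M=\mu_L'+\mu_R',\qquad D=\Delta_L'-\Delta_R',\qquad U=s^2\,\frac{M^2+D^2}{M},
$$

$$
\eta=\frac MU,\qquad d=c-\frac{sD}{M},\qquad \gamma=p-d. \tag{11}
$$

Let ν be the density of states per spin at $\varepsilon_*$, and let $t_*$ be the value of $(t_L+t_R)/2$ there. The control parameter is

$$
\Lambda=\frac{2G^2\mathcal R\,U}{\zeta^2},\qquad \mathcal R=\pi\nu t_*\sqrt{\varepsilon_0/\zeta}. \tag{12}
$$

We take $\Omega\to0$ with Λ in a compact subinterval of $(0,8/3)$, so that $\zeta\propto\Omega^{4/5}$. The constants above may be evaluated for the uncoupled reservoirs. In estimates we measure energies in units of $\Delta_L$ and write $\ell=\Omega^{2/5}\ln(1/\Omega)$.

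Appendix 2 shows that, for small Ω, there is a stationary state that depends continuously on Λ. It is realized at the potential

$$
h=E_g^0-\zeta\,\big[1+\Lambda/4+O(\ell)\big]. \tag{13}
$$

At $T=0$ it is a local minimum of the energy among uniformly paired states.

Consider a perturbation of this state proportional to $e^{-i\omega t}$, with $x=\omega/\zeta$ and $|x|\le x_1<1$. Define

$$
F(x)=\frac12\Big(\frac1{\sqrt{1-x}}+\frac1{\sqrt{1+x}}\Big),\qquad
\kappa(x)=\Lambda\,\frac{F(x)-1}{x^2},\qquad K=\frac{\kappa}{U}. \tag{14}
$$

Let $A=A_p^\uparrow+A_p^\downarrow$ and $y=A_p^\uparrow-A_p^\downarrow$. The variable $y$ is also the change in the number of virtual broken pairs. As derived in Appendix 1, Eqs. (5) become

$$\pm A=\alpha_j\,\delta\mu_j+\beta_j\,\delta\Delta_j\pm c\,y, \tag{15a}$$

$$0=\alpha_j\,\delta\Delta_j-\beta_j\,\delta\mu_j+s\,y, \tag{15b}$$

$$y=-K\big[s(\delta\Delta_L+\delta\Delta_R)+(p-c)\dot\phi\big], \tag{15c}$$

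$$x^2(A-p\,y)=(1-p^2)\Lambda\,\dot\phi/U. \tag{15d}$$

Upper signs refer to $L$. The coefficients of the exact linearized equations, which contain all orders of the tunnelling, differ from these by $O(\ell)$.

### C. Spin-polarized plasma oscillations

Solving Eqs. (15a) and (15b) in each reservoir and using Eq. (3) gives

$$
\dot\phi=M(A-cy)+Dsy,\qquad \delta\Delta_L+\delta\Delta_R=D(A-cy)-Msy .
$$

Equivalently,

$$
A=\frac{\dot\phi}{M}+d\,y,\qquad s(\delta\Delta_L+\delta\Delta_R)=\frac{sD}{M}\dot\phi-Uy. \tag{16}
$$

Equation (15c) then reads $(1-\kappa)y=-K\gamma\dot\phi$, or

$$
y=-\frac{Q\,\dot\phi}{M},\qquad Q(x)=\frac{\eta\gamma\,\kappa(x)}{1-\kappa(x)}. \tag{17}
$$

The denominator comes from the feedback of the broken pairs on the gaps. Its zero is a subgap amplitude mode. Substitution into Eq. (15d) gives the plasma frequency $\omega_p=x\zeta$ and the amplitudes:

$$
\boxed{\;x^2\,[1+\gamma Q(x)]=\eta(1-p^2)\Lambda,\qquad
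\frac{A_p^\uparrow}{A_p^\downarrow}=\frac{1-(1+d)\,Q(x)}{1+(1-d)\,Q(x)}\;} \tag{18}
$$

This scaling law is our central result and takes the place of Eq. (1). Its precise content is as follows.

*Let $\gamma\neq0$. For all sufficiently small Ω, the lowest mode of positive frequency is simple, undamped, and lies below the quasiparticle continuum. The ratio $\omega_p/\zeta$ and the normalized amplitudes are given by Eq. (18) up to $O(\ell)$, where $x$ is the unique positive root with $\kappa(x)<1$. If also $|d|<1$, there is a potential $h$ at which one amplitude vanishes exactly and the other does not. The vanishing amplitude is $A_p^\uparrow$ for $\gamma>0$ and $A_p^\downarrow$ for $\gamma<0$.*

We prove this in three steps.

*The limiting root.* The series $F=1+\frac38x^2+\frac{35}{128}x^4+\cdots$ has positive coefficients and diverges at $x=1$. Hence κ increases from $3\Lambda/8<1$ and reaches 1 at some $x_H<1$. On $(0,x_H)$ the function $x^2(1+\gamma Q)$ rises from 0 to ∞ with positive derivative. It therefore takes the value $\eta(1-p^2)\Lambda$ exactly once, and the root is simple.

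*The exact root.* Up to a nonzero constant, the determinant of Eqs. (15) is

$$(1-\kappa)\big[x^2-\eta(1-p^2)\Lambda\big]+\eta\gamma^2\kappa x^2 .$$

The root just found is its lowest nonnegative zero. Choose $x_1<1$ above this root. The exact determinant is analytic for $|x|\le x_1$, is real for real $x$, and differs from this expression by $O(\ell)$. By Rouché's theorem it has exactly one zero within $O(\ell)$ of the root, and by uniform convergence it has no smaller positive zero. This zero is real, since nonreal zeros come in conjugate pairs. Its null vector is unique and has $\dot\phi\ne0$, as in the limit. With the normalization $\dot\phi=2M$, the exact amplitudes are real, continuous in Λ, and equal to

$$A_p^\uparrow=1-(1+d)Q+O(\ell),\qquad A_p^\downarrow=1+(1-d)Q+O(\ell).$$

*The vanishing amplitude.* As $\Lambda\to0$, Eq. (18) forces $x\to0$, so $\kappa\to0$ and $Q\to0$. As $\Lambda\to8/3$, the bounds $3\Lambda/8\le\kappa<1$ force $|Q|\to\infty$, with the sign of γ. For $|d|<1$ we can therefore choose a compact interval of Λ on whose ends the stated limiting amplitude has opposite signs. For small Ω the exact amplitude also changes sign, so it has a zero. At that zero the other amplitude is $2/(1\pm d)+O(\ell)\neq0$. This completes the proof.

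### D. Two realizations

*Identical reservoirs.* For $V=0$ we have $c=D=d=0$, $s=\eta=1$, and

$$\gamma=p=\frac{\Omega_\uparrow-\Omega_\downarrow}{\Omega_\uparrow+\Omega_\downarrow}.$$

Any difference between the two couplings is therefore enough. Interaction strength and temperature enter Eq. (18) only through Λ.

Let $r=\Omega_\downarrow/\Omega_\uparrow<1$. The amplitude ratio $(1-Q)/(1+Q)$ takes every value in $(-1,1)$ as $h$ is varied. The mode thus passes from ordinary pair motion, through motion of the ↓ component alone, to counterflow of the two spins. Choosing $r>1$ gives the reciprocal ratios.

Complete polarization means $Q=1$. This gives $\kappa=1/(1+p)$ and $x^2=(1-p)\Lambda$, and hence $F(x)=1+r$. Using $2F^2=(1-x^2)^{-1}+(1-x^2)^{-1/2}$, we obtain the operating point in closed form:

$$
x_*^2=1-\frac{4}{\big[\sqrt{1+8(1+r)^2}-1\big]^2},\qquad \Lambda_*=\frac{1+r}{2r}\,x_*^2. \tag{19}
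$$

A spin-independent tilt $\delta V$ excites this mode efficiently. It changes Eq. (3) to $\dot\phi+\delta V=\delta\mu_L-\delta\mu_R$, and Eqs. (15) then give

$$
A=\frac{\delta V}{M}\Big[1+\frac{x^2}{(1-p^2)\Lambda-x^2(1+pQ)}\Big].
$$

The residue at $x_*$ shows that, after a small step in $V$, $\Delta N_\downarrow$ oscillates at $\omega_p$ with amplitude $w\,\delta V/2M$, where

$$w=\frac{4r}{(1+p)\,x_*F'(x_*)}. \tag{20}$$

In an ordinary junction each spin has $w=1$. Equations (19) and (20) give the following values.

| $\Omega_\downarrow/\Omega_\uparrow$ | $\to0$ | $1/10$ | $1/3$ | $\to1$ |
|---|---|---|---|---|
| $\omega_p/\zeta$ | 0 | 0.47 | 0.72 | 0.91 |
| $\Lambda_*$ | 4/3 | 1.22 | 1.05 | 0.82 |
| $w$ | 1 | 0.91 | 0.76 | 0.51 |

The moving spin therefore has an amplitude comparable to the usual one, and $\Lambda_*$ lies well below the stability limit $8/3$.

For weak interactions at $T=0$, Eq. (12) reduces to $\Lambda=\frac\pi2\Omega^2\Delta^{1/2}\zeta^{-5/2}$. The couplings $\Omega_\uparrow=0.1\Delta$ and $\Omega_\downarrow=0.01\Delta$ then give $h\approx1.75\Delta$ and $\omega_p\approx0.09\Delta$. These numbers only indicate the scales, because $\ell$ decreases slowly with Ω.

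*Spin-independent tunnelling.* For $\Omega_\uparrow=\Omega_\downarrow$ we have $p=c$ and

$$\gamma=s\,\frac{\Delta_L'-\Delta_R'}{\mu_L'+\mu_R'}. \tag{21}$$

The potentials alone now produce the polarization. Transferring pairs raises one gap and lowers the other by a different amount, which modulates the threshold.

At unitarity and $T=0$, BCS theory gives $\mu_j\propto N_j^{2/3}$ and $\Delta_j=q\mu_j$ with $q\simeq1.16$ [18]. Then $\mu_j'\propto\mu_j^{-1/2}$ and $\Delta_j'=q\mu_j'$, so

$$
\gamma=sq\,\frac{\sqrt{\mu_R}-\sqrt{\mu_L}}{\sqrt{\mu_R}+\sqrt{\mu_L}},\qquad
d=c\Big[1-\frac{q^2(\mu_L+\mu_R)}{(\sqrt{\mu_L}+\sqrt{\mu_R})^2}\Big].
$$

Since $q^2<2$, we have $|d|<1$. Complete polarization thus occurs for any two unequal densities.

For $a_s<0$ and $T=0$, the gap is an analytic function of the density that vanishes faster than any power at low density. It is therefore not linear, and its second derivative has only isolated zeros. Away from those zeros, any sufficiently small nonzero density difference gives $\gamma\ne0$ and $|d|<1$.

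## IV. SUMMARY AND DISCUSSION

We have determined the spin content of the Josephson plasma mode in the self-consistent BCS dynamics of a junction with spin-dependent potentials. At a fixed distance from the Riedel peak the asymmetry is $O(\Omega^2)$, and in a symmetric junction it is exactly zero. In a window of width $\propto\Omega^{4/5}$ below the peak it is of order one and follows Eq. (18). Within that window a singlet superfluid supports a plasma oscillation of a single spin component.

The results have the following limits.

1. Only the selection rule is exact beyond mean-field theory. The other results concern linear, collisionless oscillations with uniform pairing fields. They require $|\dot\phi|\ll\zeta$ and do not include collisional damping.

2. The stability we have shown is local. For identical, weakly interacting reservoirs, $h\simeq2\Delta$ exceeds the Clogston value $\sqrt2\Delta$ [19], so the state is metastable with respect to a macroscopic transfer of spin. We have not computed its lifetime.

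3. The tunnelling conserves momentum, as in Ref. [7]. This is natural for coupled layers or for radio-frequency-coupled hyperfine states [4], where $\Omega_\sigma$ and $\delta_\sigma$ can be set independently. For $V=0$ the mode lies below the threshold for broken pairs of any momenta. For $V\ne0$ it relies on momentum conservation, because $E_g>\Delta_L+\Delta_R$.

Extending Eq. (18) to a localized barrier, where the gap would respond nonuniformly, remains open.

## APPENDIX: RESPONSE FUNCTIONS AND STATIONARY STATE

### 1. Derivation of Eqs. (15)

Let $|n\rangle$, $\mathcal E_n$ and $f_n$ be the real eigenvectors, increasing eigenvalues and occupations of $H_k$ at $\phi=0$. A perturbation $Ce^{-i\omega t}$ changes $\langle B\rangle$ by

$$
\chi_{BC}(\omega)=\sum_{\mathbf k}\sum_{n<n'}(f_n-f_{n'})\Big[\frac{B_{nn'}C_{n'n}}{\omega-\mathcal E_{n'}+\mathcal E_n}-\frac{C_{nn'}B_{n'n}}{\omega+\mathcal E_{n'}-\mathcal E_n}\Big]. \tag{A1}
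$$

In our problem the perturbation is $\sum_j(\delta\Delta_jX_j-\delta\mu_jZ_j)+\phi J$, where $J=W'(0)$ is imaginary and antisymmetric.

Below, $B$ and $C$ are real combinations of $X_j$, $Z_j$ and $S$. Define $\lambda_B=\langle L+|B|L+\rangle-\langle R-|B|R-\rangle$ at $\varepsilon_*$. Then

$$\lambda_{X_j}=s,\qquad\lambda_{Z_L}=-\lambda_{Z_R}=c,\qquad\lambda_S=1. \tag{A2}$$

We claim that

$$\langle B\rangle=\langle B\rangle^0+\frac{G^2\mathcal R}{2\zeta}\,[\lambda_B+O(\ell)], \tag{A3}$$

$$\chi_{BC}=\chi^0_{BC}-\lambda_B\lambda_CK+O(\ell), \tag{A4}$$

$$\chi_{BJ}=-\chi_{JB}=i\omega\,[p\lambda_BK+O(\ell)], \tag{A5}$$

$$\chi_{JJ}-\langle W\rangle=2G^2\mathcal R(1-p^2)-\omega^2p^2K+O(\ell\zeta^2). \tag{A6}$$

The superscript 0 denotes the value at $\Omega=\omega=0$ with the same $\Delta_j$ and $\mu_j$. The estimates are uniform for complex $|x|\le x_1$ and for $\Delta_j,\mu_j$ near their uncoupled values.

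*Large momenta.* We have $H_k=\varepsilon_k\rho_z+O(1)$. Above a fixed large energy, the projector on the two lower levels is therefore analytic in $1/\varepsilon_k$ and in the parameters. So are the summands, apart from exponentially small thermal terms. After the subtraction in Eq. (5) and removal of the constant in $\langle Z_j\rangle$, they decay as $\varepsilon_k^{-2}$. These parts of the sums converge uniformly and are regular in Ω and ω.

*Level structure.* At $\Omega=0$ the levels $1,\dots,4$ are $L-$, $R-$, $L+$, $R+$. The outer spacings $h\pm(E_L-E_R)$ stay bounded away from zero, since

$$|E_L-E_R|\le\sqrt{(\Delta_L-\Delta_R)^2+V^2}<E_g .$$

Only the middle spacing $e_k$ becomes small. For bounded $k$, the eigenvectors are thus analytic and bounded for complex $|\Omega|<{\rm const}\times e_k$. Their expansion parameter is at most of order $\Omega/\zeta\propto\Omega^{1/5}$.

Conjugation by $2S$ reverses the sign of Ω. Hence the energies, $\langle B\rangle$ and $\langle W\rangle$ are even in Ω, while $B_{32}$ and $J_{32}$ are odd.

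*The resonant transition.* In terms of the usual coherence factors, $|L+\rangle=(u_L,v_L)$ and $|R-\rangle=(v_R,-u_R)$. Their coupling is $\Omega_\uparrow u_Lv_Re^{i\phi}+\Omega_\downarrow v_Lu_Re^{-i\phi}$, which reduces to Eq. (9) at $\varepsilon_*$. Any smooth function of $\varepsilon_k$ differs from its value at $\varepsilon_*$ by $O(\sqrt{e_k})$. Perturbation theory, with Cauchy's bound on the remainders, then gives

$$
B_{32}=-\frac{G}{e_k}[\lambda_B+O(r_k)],\qquad J_{32}=iG\,[p+O(r_k)],\qquad \mathcal E_3-\mathcal E_2=e_k[1+O(r_k)],
$$

where $r_k=\sqrt{e_k}+\Omega^2/e_k^2$. In the same way, the summand of $\langle B\rangle-\langle B\rangle^0$ is $t_*G^2[\lambda_B+O(r_k)]/e_k^2$. The summand of $\langle W\rangle$ is $-2t_*G^2[1+O(r_k)]/e_k$.

Integration over the quadratic minimum gives, to leading order,

$$
\sum_{\mathbf k}\frac{t_*}{e_k}=\mathcal R,\qquad
\sum_{\mathbf k}\frac{t_*}{e_k^2}=\frac{\mathcal R}{2\zeta},\qquad
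\sum_{\mathbf k}\frac{2t_*G^2}{e_k(e_k^2-\omega^2)}=\frac{2G^2\mathcal R\,(F-1)}{\omega^2}=K .
$$

Over bounded momenta, $\sum e_k^{-a}$ is $O(\zeta^{1/2-a})$ for $a>1/2$ and is logarithmic for $a=1/2$. All relative errors are therefore $O(\sqrt\zeta\,\ln\zeta^{-1}+\Omega^2/\zeta^2)=O(\ell)$. Substitution into Eq. (A1) gives the resonant terms of Eqs. (A3)–(A6).

*The other transitions.* These have denominators of order one. They contribute $\chi^0_{BC}+O(\Omega^2/\zeta^2)$ to Eq. (A4), $O(\omega\Omega)$ to Eq. (A5), and $O(\Omega^2)$ to Eq. (A6). This establishes the claim.

Now use $\dot\phi=-i\omega\phi$ and let $y$ denote the right-hand side of Eq. (15c). Equations (A4) and (A5) state that $\delta\langle B\rangle$ is its uncoupled static response plus $\lambda_By$.

- For $B=S$ the uncoupled response vanishes, so $y=A_p^\uparrow-A_p^\downarrow$ up to $O(\ell)$.
- For $B=Z_j$, differentiating $-\sum t_j\xi_j/E_j$ and using $\delta N_L=-\delta N_R=A$ gives Eq. (15a).
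- For $B=X_j$, differentiating $-\sum t_j\Delta_j/E_j$ and using the stationary gap equation gives Eq. (15b).

Finally, $W''=-W$. With Eqs. (A5) and (A6), the continuity equation $\omega^2A=-i\omega\,\delta\langle W'\rangle$ becomes

$$\omega^2A=2G^2\mathcal R(1-p^2)\dot\phi+\omega^2p\,y .$$

Division by $\zeta^2$ gives Eq. (15d).

### 2. The stationary state

Fix $\zeta$, $V$ and the total particle number $N$, and set $h=E_g(\Delta_L,\Delta_R)-\zeta$. The current vanishes because $\Gamma_k$ is real. It remains to solve the two gap equations and the number equation for $(\Delta_L,\Delta_R,\mu)$.

By Eq. (A3), the uncoupled solution satisfies these equations up to $O(\zeta)$. At fixed ζ,

$$\partial H_k/\partial\Delta_j=X_j-sS,\qquad \partial H_k/\partial\mu=-Z_L-Z_R,$$

and both operators have $\lambda=0$. By Eq. (A4), the Jacobian therefore converges uniformly to the uncoupled one. The determinant of the latter is $\alpha_L\alpha_R\sum_j(\alpha_j+\beta_j^2/\alpha_j)>0$. The contraction principle gives a locally unique solution that is continuous in ζ.

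To relative order $\ell$, the shifts of the parameters obey Eqs. (15a) and (15b) with $\dot\phi=0$ and $y=G^2\mathcal R/2\zeta$. Equation (16) then gives $E_g-E_g^0=-Uy=-\Lambda\zeta/4$, which is Eq. (13).

For stability at $T=0$, take $\Gamma_k$ to be rank-two projectors, so that ${\rm Tr}\,H_k\Gamma_k\ge\mathcal E_1+\mathcal E_2$. Let Φ be the usual BCS grand potential, built from $\sum_{\mathbf k}(\mathcal E_1+\mathcal E_2)$. The energy of a state with given pairing fields and particle number is then at least $\max_\mu(\Phi+\mu N)$, with equality in the stationary state.

This lower bound is even in φ. By Eq. (A6), its curvature in φ is $2G^2\mathcal R(1-p^2)[1+O(\ell)]>0$. By Eq. (A4), its Hessian in the gap magnitudes at fixed $h$ tends to

$$
\sum_j\alpha_j\,\delta\Delta_j^2+\frac{\big(\sum_j\beta_j\,\delta\Delta_j\big)^2}{\alpha_L+\alpha_R}-K(0)\,s^2(\delta\Delta_L+\delta\Delta_R)^2 .
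$$

Minimizing the first two terms at fixed $\delta\Delta_L+\delta\Delta_R$ leads to Eqs. (15a) and (15b) with $\dot\phi=0$, where $y$ acts as a Lagrange multiplier. By Eq. (16) the minimum is $s^2(\delta\Delta_L+\delta\Delta_R)^2/U$. The limiting Hessian is thus positive exactly when $UK(0)=3\Lambda/8<1$.

### 3. Derivation of Eq. (7)

For $T=0$ or $V=0$ we have $f_1=f_2$ and $f_3=f_4$. Only transitions between the lower and upper pairs of levels then enter Eq. (A1). At fixed $h<E_g$ these pairs are separated by a finite gap, so all response functions are analytic near $\Omega=\omega=0$.

The function $\chi_{SB}$ is even in Ω. It vanishes at $\Omega=0$, where $S$ is conserved, and is therefore $O(\Omega^2)$. The function $\chi_{SJ}$ has the same two properties and is also odd in ω, so $\chi_{SJ}\phi=O(\Omega^2)\dot\phi$.

As $\Omega,\omega\to0$, the gap and number equations tend to Eqs. (15a) and (15b) with $y=0$. Hence $\delta\mu_j$ and $\delta\Delta_j$ are $O(\dot\phi)$, and $A\to\dot\phi/M$. It follows that $A_p^\uparrow-A_p^\downarrow=\delta\langle S\rangle=O(\Omega^2)A$, which is Eq. (7).

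## REFERENCES

[1] A. J. Leggett, Prog. Theor. Phys. **36**, 901 (1966).

[2] G. Valtolina *et al.*, Science **350**, 1505 (2015).

[3] Gh.-S. Paraoanu, M. Rodriguez, and P. Törmä, Phys. Rev. A **66**, 041603(R) (2002); arXiv:cond-mat/0204376.

[4] M. O. J. Heikkinen *et al.*, Phys. Rev. Lett. **105**, 225301 (2010); arXiv:0911.4678.

[5] J. M. Kreula, M. O. J. Heikkinen, F. Massel, and P. Törmä, Phys. Rev. B **89**, 064502 (2014); arXiv:1308.3626.

[6] F. S. Bergeret, A. F. Volkov, and K. B. Efetov, Phys. Rev. Lett. **86**, 3140 (2001).

[7] J. M. Kreula, G. Valtolina, and P. Törmä, *Spin-asymmetric Josephson plasma oscillations*, arXiv:1608.07080.

[8] E. Riedel, Z. Naturforsch. A **19**, 1634 (1964).

[9] N. R. Werthamer, Phys. Rev. **147**, 255 (1966).

[10] U. Eckern, G. Schön, and V. Ambegaokar, Phys. Rev. B **30**, 6419 (1984).

[11] M. A. Silaev, R. Ojajärvi, and T. T. Heikkilä, Phys. Rev. Research **2**, 033416 (2020).

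[12] Y. Lu *et al.*, Phys. Rev. B **106**, 024514 (2022); arXiv:2108.06202.

[13] H. Zhao, P. Zou, X.-J. Liu, and H. Hu, arXiv:2610.01011.

[14] Y. Lu *et al.*, arXiv:2212.11615.

[15] Y. Prasad, arXiv:2605.10387.

[16] T. Zhang and H. Tajima, arXiv:2603.25577.

[17] P. W. Anderson, Phys. Rev. **112**, 1900 (1958).

[18] S. Giorgini, L. P. Pitaevskii, and S. Stringari, Rev. Mod. Phys. **80**, 1215 (2008).

[19] A. M. Clogston, Phys. Rev. Lett. **9**, 266 (1962).
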